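# Step bunching and the sharp coarsening speed in Xiang's model of a strained vicinal surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $h_t=-[H(h_x)+(h_x^{-1}+h_x)h_{xx}]_{xx}$ in the regime where the flat surface is unstable. Every monotone initial surface converges to an equilibrium, and a generic one converges to a single step bunch per period. For large periods this bunch is unique up to translation. The roughness of the surface grows at most like $(t\log t)^{1/3}$, pointwise in space and time and uniformly in the period. Both the exponent and the logarithm in this estimate are optimal.

## 1. Introduction

Steps on a strained vicinal surface attract each other. Tersoff, Phang, Zhang and Lagally [1] predicted that they gather into bunches which keep coarsening. To describe this process, Xiang [2] and Xiang–E [3] derived the equation

$$h_t=-\big[H(h_x)+(h_x^{-1}+h_x)h_{xx}\big]_{xx},\qquad h(t,x+L)=h(t,x)+aL. \tag{1}$$

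Here $h$ is the height, $a>0$ is the mean slope, and $H$ is the Hilbert transform. In the physical model the local terms carry a small factor $\epsilon$, proportional to the lattice spacing. Scaling it out gives (1) with $L\sim1/\epsilon$, so large periods are the physical case.

### Notation

Let $\mathbb T=\mathbb R/L\mathbb Z$, $M=aL$, and $\Lambda=H\partial_x=(-\partial_x^2)^{1/2}$. Write $h=ax+u_x+\text{const}$, with $u$ periodic of mean zero. Set

$$\rho=h_x=a+u_{xx},\qquad \Phi(\rho)=\rho\log\rho-\rho+\tfrac16\rho^3,\qquad w=\Phi'(\rho)=\log\rho+\tfrac12\rho^2,$$

$$K(x)=-\tfrac1\pi\log\big|2\sin\tfrac{\pi x}L\big|,\qquad \mu=w-K*\rho=w+\Lambda u .$$

Convolution with $K$ inverts $\Lambda$ on mean-zero functions, and $\mu_x=w_x+H\rho$. As in [4, 5], equation (1) becomes

$$u_t=-\mu_{xx}=\Lambda^3u-w_{xx}. \tag{2}$$

This is an $L^2$ gradient flow:

$$E=\int_{\mathbb T}\Phi(\rho)-\frac12\int_{\mathbb T}\rho\,K*\rho,\qquad \frac{dE}{dt}=-\int_{\mathbb T}\mu_{xx}^2. \tag{3}$$

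The phase space is

$$X=\Big\{u\in L^2(\mathbb T):\ \int u=0,\quad a+u_{xx}\ge0\text{ as a distribution}\Big\}.$$

It contains all monotone surfaces, including those with jumps. It is compact in $L^2$ and in $C^0$. Its smooth elements with $\rho>0$ form a dense subset $X_+$.

An *equilibrium* is an element of $X_+$ with constant $\mu$. We call it *stable* if

$$\int\Phi''(\rho)\sigma^2\ge\int\sigma\,K*\sigma\qquad\text{whenever }\int\sigma=0, \tag{4}$$

and *unstable* otherwise. It is a *single bunch* if, after a translation, $\rho$ is even and strictly decreasing on $[0,L/2]$. The flat state $\rho\equiv a$ is unstable exactly when

$$L>L_c:=2\pi(a+a^{-1}).$$

### Previous results

Dal Maso, Fonseca and Leoni [4] constructed weak solutions for $L=2\pi$. Fonseca, Leoni and Lu [5] proved uniqueness and Lipschitz regularity in time. Gao, Liu and Lu [6] obtained local smooth solutions and derived the equation from a modified step model. The strongest result on the evolution is due to Gao, Lu and Wang [7]. They obtained global strong solutions with positive slope, and exponential convergence to the flat state. Their normalization corresponds to $L=2\pi/\sqrt3$.

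Since $\Phi''\ge2$, the energy is strictly convex for $L<4\pi$. All of these results therefore concern periods at which there is no bunching.

In the unstable regime, the known results are variational. Luo, Xiang and Yip [9] proved that global minimizers of $E$ are symmetric and unimodal, and found the scaling of the minimum energy. They had earlier treated minimizers of the discrete model [8]. To our knowledge, it was not known whether solutions of (1) converge to a bunch, whether the bunch is unique, or how fast bunches can coarsen.

### New results

A *random datum* means a random element of $X_+$ whose real Fourier coefficients are independent and have densities.

**Theorem 1 (bunching).**

**(a)** For every $L>0$ and $u_0\in X$, equation (2) has a unique solution $u\in C([0,\infty);X)$ with $u(0)=u_0$ that is smooth, with $\rho>0$, for $t>0$. It converges in $C^\infty$ to an equilibrium as $t\to\infty$.

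**(b)** If $L>L_c$, the limit is a single bunch for all $u_0$ outside a meagre subset of $X$, and almost surely for every random datum. If $L<L_c$, the flat state attracts a neighborhood of itself.

**(c)** There is $L_0(a)$ such that for $L\ge L_0(a)$ there is exactly one stable equilibrium $\rho_L$, up to translation. It minimizes $E$. The data whose solutions converge to a translate of $\rho_L$ form an open dense subset of $X$. If $\rho_L$ is centered at $0$ and restricted to $[-L/2,L/2]$, then

$$M^{-1/2}\rho_L(M^{1/2}y)\to R_*(y)\qquad(L\to\infty)$$

uniformly and in $L^1$. The profile $R_*$ has compact support and mass one, and does not depend on $a$.

We measure coarsening by the *roughness*

$$\omega=\operatorname{osc}u_x=\sup_{x,y}|h(y)-h(x)-a(y-x)|.$$

It controls the height of every bunch and the width of every terrace, and always satisfies $\omega\le M$. Put $\lambda(t)=1+(t\log(2+t))^{1/3}$.

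**Theorem 2 (sharp coarsening speed).**

**(a)** For $\varepsilon\in(0,1)$ there is $C=C(a,\varepsilon)$ such that every solution, of any period, satisfies

$$\omega(t)\le(1+\varepsilon)\max\{\omega(0),\,C\lambda(t)\}\qquad\text{for all }t\ge0.$$

**(b)** Fix $\theta\in(1,2)$. Let $\tau(\ell)$ be the infimum of the times at which some solution, of any period, with $\omega(0)\le\ell$ has roughness at least $\theta\ell$. There are $c,C>0$, depending on $a$ and $\theta$, such that for all large $\ell$,

$$c\,\frac{\ell^3}{\log\ell}\le\tau(\ell)\le C\,\frac{\ell^3}{\log\ell}.$$

In particular, (a) is false if $\lambda$ is replaced by any function that is $o(\lambda)$.

Unlike coarsening bounds of Kohn–Otto type [10], estimate (a) involves no averaging in space or time.

No lower bound can hold for all solutions, because a periodic train of identical bunches is an equilibrium. The next theorem shows that local equality of bunch sizes is the only obstruction. Define the bunch size at $x$ and the dispersion of neighboring sizes by

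$$m(x)=h(x+\omega^{3/4})-h(x-\omega^{3/4}),$$

$$D=\frac1{L\omega^2}\int_0^L\!\!\int_{|y-x|\le2\omega/a}|m(x)-m(y)|\,\rho(x)\rho(y)\,dy\,dx .$$

**Theorem 3 (unequal bunches coarsen at full speed).** For $\delta>0$ there are $\ell_0,c>0$, depending only on $a$ and $\delta$, such that

$$-\frac1L\frac{dE}{dt}\ge c\,\frac{\log^2\omega}{\omega^2}\qquad\text{whenever }\omega\ge\ell_0\text{ and }D\ge\delta .$$

Suppose also that $u_0\in X_+$ has $\omega(0)+\max\rho_0\le A$, and that these two conditions hold on a subset of $[0,T]$ of measure at least $\delta T$. If $T\ge T_0$, then

$$c'(T\log T)^{1/3}\le\omega(T)\le C'(T\log T)^{1/3}.$$

The positive constants $T_0,c',C'$ depend only on $a,\delta,A$.

We do not prove that typical nearly flat data satisfy the dispersion hypothesis of Theorem 3. We also leave open the uniqueness of the bunch for $L_c<L<L_0$.

## 2. The flow: proof of Theorem 1(a)

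In this section $\|\cdot\|$ is the $L^2$ norm. Constants may depend on $a$ and $L$, but not on the datum.

Let $u_0\in X_+$. While $\rho$ stays in a compact subset of $(0,\infty)$, equation (2) is quasilinear and uniformly parabolic, and $\Lambda^3u$ is of lower order. There is thus a local smooth solution, which continues as long as $1/\rho$ and the Sobolev norms of $\rho$ stay bounded (see [17], and compare [6]). We now bound these quantities.

**Step 1: the time derivative.** The difference $v$ of two solutions satisfies

$$v_t=\Lambda^3v-(\gamma v_{xx})_{xx},\qquad \gamma=\int_0^1\Phi''(s\rho_1+(1-s)\rho_2)\,ds\ge2. \tag{5}$$

So does $v=u_t$, with $\gamma=\Phi''(\rho)$. Since $|q|^3-q^4\le1$, in both cases

$$e^{-t}\|v(t)\|\ \text{ is nonincreasing.} \tag{6}$$

Convexity of $\Phi$ and the bound $0\le\int\rho K*\rho\le C\|\rho\|^2$ give

$$\frac12\frac d{dt}\|u\|^2=\int\rho K*\rho-\int w(\rho-a)\le C-\frac1{12}\int\rho^3 .$$

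Also $-C\le E\le C+\int\rho^3$. Since $X$ is bounded and $E$ is nonincreasing, $E(t)\le C/t$ for $t\le1$. Now (3) and (6) give $\|\mu_{xx}\|=\|u_t\|\le C_\tau$ for $t\ge\tau>0$.

**Step 2: positivity.** Suppose $\|\mu_{xx}\|\le C$. The mass is fixed, so interpolation gives $\|\rho\|\le\|\rho_x\|+C$. Hence

$$2\|\rho_x\|\le\|w_x\|\le\|\mu_x\|+\|\rho\|\le C+\|\rho_x\|.$$

Thus $\rho_x$ and $w_{xx}=\mu_{xx}-H\rho_x$ are bounded in $L^2$. Since $\rho=a$ somewhere, $w$ is bounded in $C^1$. Therefore $\rho$ is bounded in $C^1$ and bounded away from zero.

**Step 3: smoothness.** By Step 2 and Moser's commutator inequality,

$$\|\partial_x^{k+2}w-\Phi''(\rho)\partial_x^{k+2}\rho\|\le C\|\rho\|_{H^{k+1}}\qquad(t\ge\tau,\ k\ge1).$$

Put $y=\|\partial_x^k\rho\|^2$. The equation $\rho_t=\Lambda^3\rho-w_{xxxx}$ and interpolation yield

$$y'\le C-\|\partial_x^{k+2}\rho\|^2\le C-cy^{1+2/k}.$$

So the solution is global, and $y\le C_{k,\tau}$ for $t\ge2\tau$.

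By (6) and density, the flow extends uniquely to a continuous semiflow $S_t$ on $X$ with the same bounds. In particular, all states $S_tu_0$ with $t\ge1$ lie in one $C^\infty$-compact set $\mathcal K\subset X_+$. On $\mathcal K$, the $L^2$ and $C^\infty$ topologies agree.

**Step 4: convergence.** Near an equilibrium $\bar u$, the gradient $u\mapsto\mu_{xx}$ is analytic from mean-zero $H^4$ to mean-zero $L^2$. Its derivative

$$\mathcal Av=(\Phi''(\bar\rho)v_{xx})_{xx}-\Lambda^3v$$

is self-adjoint with compact resolvent, hence Fredholm of index zero. The Łojasiewicz–Simon theorem [18, 19] gives

$$|E(u)-E(\bar u)|^{1-\vartheta}\le C\|\mu_{xx}\|$$

near $\bar u$, for some $\vartheta\in(0,\frac12]$.

By (3) and compactness, each orbit accumulates at an equilibrium $\bar u$. Near $\bar u$ we have $\|u_t\|\le-C\frac d{dt}(E-E(\bar u))^\vartheta$. So the orbit eventually stays near $\bar u$, has finite length, and converges. ∎

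The inequality also shows that $E$ is locally constant on the compact set of equilibria. Thus **$E$ has finitely many critical values**.

## 3. The speed limit: proof of Theorem 2(a)

In Sections 3 and 4, constants are independent of $L$. Periodic functions are regarded as functions on $\mathbb R$, where $Hf=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy$. For an interval $I$, we write $jI$ for its concentric dilate. Let $G_s$ be the Gaussian density with standard deviation $s$.

We have $|u_x|\le\omega$ and $\big|\int_I\rho-a|I|\big|\le\omega$. If $x\in I$ and $d=\operatorname{dist}(x,\partial I)$, then

$$|H\rho(x)-H(\rho1_I)(x)|\le\frac{4\omega}{\pi d}+\frac a\pi\log\frac{|I|}d. \tag{7}$$

Indeed, the difference is $H(u_{xx}1_{I^c})-aH(1_I)$, and we integrate by parts in the first term.

**Lemma 4.** Let $u\in X_+$, $\ell\ge2$ and $\omega\le2\ell$. Let $\chi(x)=\operatorname{sech}((x-x_0)/r)$ with $r\ge\ell$. Then

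$$\int_{\mathbb R}\chi\,\big(4\ell|H\rho|-\Phi(\rho)\big)\le Cr\ell\log\ell, \tag{8}$$

$$E\ge-CL\,\ell\log\ell. \tag{9}$$

*Proof.* Zygmund's inequality [20] states that

$$\int_J|Hf|\le C\int_J\big(1+|f|\log(2+|f|)\big)$$

for $f$ supported in an interval $J$. Partition $\mathbb R$ into intervals $I$ of length $\ell$. Apply this inequality and (7) on each $3I$, where $\chi$ varies by a bounded factor. This gives

$$\int\chi|H\rho|\le C_1\int\chi\,\big(1+\rho\log(2+\rho)\big).$$

Considering separately $\rho\le C\ell$ and $\rho>C\ell$, we see that

$$4C_1\ell\rho\log(2+\rho)\le\tfrac16\rho^3+C\rho\,\ell\log\ell.$$

Since $\Phi\ge\rho^3/6-1$ and $\int\chi(1+\rho)\le Cr$, (8) follows. For (9), average (8) over $x_0$ and use $\int_{\mathbb T}\rho K*\rho=\int_{\mathbb T}u_xH\rho$. ∎

**Proposition 5.** For $\varepsilon\in(0,1)$ there is $c=c(a,\varepsilon)>0$ with the following property. If $\ell\ge2$ and $\omega(0)\le\ell$, then $\omega(t)\le(1+\varepsilon)\ell$ for $t\le c\ell^3/\log\ell$.

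*Proof.* We compare $u$ with a fixed profile whose slope is bounded below. This lower bound absorbs the cutoff errors, so no estimate on $\log\rho$ is needed. For small $\delta>0$, let

$$v=(1-\delta)\,G_{\delta\ell}*u_0+\delta\,G_{2\ell/a}*u_0 .$$

Since $\int|x|G_s\le s$ and $\|G_s'\|_{L^1}\le1/s$,

$$\operatorname{osc}v_x\le\ell,\qquad\|v-u_0\|_\infty\le(1+2/a)\delta\ell^2,\qquad \frac{a\delta}2\le a+v_{xx}\le C_\delta .$$

Put $z=u-v$. Because $u_{xx}\ge-a$, for every $s>0$ we have

$$\frac{u(x)-u(x-s)}s-\frac{as}2\le u_x(x)\le\frac{u(x+s)-u(x)}s+\frac{as}2 .$$

Replace $u$ by $v$ in the quotients, at a cost of $2\|z\|_\infty/s$, and optimize $s$. This gives

$$\omega(t)\le\ell+4\sqrt{a\|z(t)\|_\infty}.$$

Let $\beta=\min\{1,\varepsilon^2/(16a)\}$, and require $(1+2/a)\delta<\beta$. Let $T$ be the first time at which $\|z\|_\infty=\beta\ell^2$; if there is none, we are done. On $[0,T]$ we have $\omega\le(1+\varepsilon)\ell$ and $|z_x|\le3\ell$. It remains to bound $T$ from below.

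Choose $x_0$ with $|z(T,x_0)|=\beta\ell^2$. Take $\chi$ as in Lemma 4 with $r=14\ell/(a\delta)$, which exceeds $\ell$ for small $\delta$. Since $|\chi'|\le\chi/r$ and $|\chi''|\le\chi/r^2$,

$$|(\chi z)_x|\le4\ell\chi,\qquad|2\chi'z_x+\chi''z|\le\frac{a\delta}2\chi .$$

Hence $(\chi z)_{xx}=\chi(\rho-\tilde\rho)$ for a function $\tilde\rho$ with $0\le\tilde\rho\le C_\delta$. Convexity gives $w(\rho-\tilde\rho)\ge\Phi(\rho)-\Phi(\tilde\rho)$. Using $u_t=-(H\rho)_x-w_{xx}$ and (8), we obtain

$$\frac12\frac d{dt}\int\chi z^2=\int(\chi z)_xH\rho-\int\chi w(\rho-\tilde\rho)\le C_\delta\,\ell^2\log\ell .$$

Initially, $\int\chi z^2\le\pi r\|z(0)\|_\infty^2\le C_a\delta\ell^5$. At time $T$ we have $|z|\ge\beta\ell^2/2$ and $\chi\ge1/2$ for $|x-x_0|\le\beta\ell/6$. Therefore

$$\frac{\beta^3\ell^5}{24}\le C_a\delta\ell^5+2C_\delta T\ell^2\log\ell .$$

Fix $\delta$ so that $C_a\delta\le\beta^3/48$. Then $T\ge c\ell^3/\log\ell$. ∎

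Theorem 2(a) follows by taking $\ell=\max\{\omega(0),C\lambda(t)\}$ with $C$ large. Taking $1+\varepsilon<\theta$ gives the lower bound in Theorem 2(b).

## 4. Slow states have equal bunches

The idea is that a bunch of size $m\sim\ell$ has width about $\sqrt\ell$, so its own contribution to $\mu$ is about $-\frac m{2\pi}\log\ell$. If $\mu$ varies slowly, neighboring bunches must then have the same size. The next lemma proves this with no prior assumption on the shape of the surface.

**Lemma 6.** Consider a sequence of smooth periodic profiles with $\rho>0$, mean slope $a$, arbitrary periods, and $\omega\le\ell$, where $\ell\to\infty$. Let $I$ be intervals of length $4\ell/a$, and put

$$m(x)=\int_{|y-x|\le\ell^{3/4}}\rho(y)\,dy,\qquad U(x)=\frac1\pi\int_{7I}\log\frac{\ell}{|x-y|}\,\rho(y)\,dy .$$

Suppose that $\int_{5I}\mu_{xx}^2=o(\ell^{-1}\log^2\ell)$. Then, for suitable constants $\bar m$,

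$$\int_{3I}\rho^3\le C\ell^2\big(1+\sup_{5I}|\mu_x|\big)=o(\ell^2\log\ell), \tag{10}$$

$$\int_I\Big|U-\frac{\log\ell}{2\pi}\,m\Big|\,\rho=o(\ell^2\log\ell), \tag{11}$$

$$\int_I|m-\bar m|\,\rho=o(\ell^2). \tag{12}$$

*Proof.* Every interval of length $|I|$ has mass between $3\ell$ and $5\ell$. So the set $Z=\{\rho\le3a\}$ fills at least half of it.

The pressure $P=\rho+\rho^3/3$ satisfies $P_x=\rho\mu_x-\rho H\rho$. Multiply by a Lipschitz function $\xi$ supported in $5I$, apply (7) on $7I$, and symmetrize:

$$\int P\xi'+\int\rho\,\xi\mu_x=\frac1{2\pi}\iint_{7I\times7I}\frac{\xi(x)-\xi(y)}{x-y}\rho(x)\rho(y)+O(\ell\|\xi\|_\infty). \tag{13}$$

If $|\xi'|\le C$, the right side is $O(\ell^2)$. We use three choices of $\xi$.

**Step 1: the force is small.** Let $\xi'=1_{Z_-}-1_{Z_+}$, where $Z_-,Z_+\subset Z$ have measure $|I|/2$ and lie in the left and right thirds of $3I$. Then $\xi\ge0$ and $\int\rho\xi\ge c\ell^2$, while (13) gives $\int\rho\xi\mu_x=O(\ell^2)$. So $|\mu_x|\le C$ somewhere in $3I$. The hypothesis and Cauchy–Schwarz now give $\sup_{5I}|\mu_x|=o(\log\ell)$.

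**Step 2: the pressure.** Let $I'$ be the rightmost fifth of $5I$. Take $\xi'=1_{3I}-6\cdot1_{Z_0}$, where $Z_0\subset Z\cap I'$ has measure $|I|/2$. Then (13) gives (10).

**Step 3: intermediate distances carry no mass.** Put $r_1=\ell^{1/2}\log^2\ell$ and $r_2=\ell/\log\ell$. For an interval $J\subset3I$ of length $2r_2$, let

$$B=\{x\in J:\rho(x)\le\ell^{1/2}/\log\ell\},\qquad\xi'=1_B-\frac{|B|}{|I|}1_{I'} .$$

Then $\int P\xi'\le\int_BP\le C\ell(1+\ell/\log^2\ell)=o(\ell^2)$. Since $\|\xi\|_\infty\le2r_2$, the term with $\mu_x$ and the error term in (13) are also $o(\ell^2)$.

The difference quotient of $\xi$ is everywhere at least $-2r_2/|I|=-o(1)$. Chebyshev's inequality gives $|J\setminus B|\le C\ell^{1/2}\log\ell=o(r_1)$. So the quotient is at least $1/2$ when $x,y\in J$ and $|x-y|>r_1$. Thus

$$\iint_{x,y\in J,\ |x-y|>r_1}\rho(x)\rho(y)\le\eta\ell^2,$$

where $\eta\to0$ uniformly in $J$. The integral is also at most $(\int_J\rho)^2$, hence at most $\sqrt\eta\,\ell\int_J\rho$. Summing over intervals $J$ that overlap by halves gives

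$$\iint_{x\in I,\ r_1<|x-y|\le r_2}\rho(x)\rho(y)=o(\ell^2). \tag{14}$$

**Step 4: the potential.** For $0<d\le7|I|$ and large $\ell$,

$$\Big|\log\frac\ell d-\frac{\log\ell}2\,1_{\{d\le\ell^{3/4}\}}\Big|\le C\log\log\ell+1_{\{r_1<d\le r_2\}}\log\ell+\log_+\frac{\sqrt\ell}d .$$

For $x\in I$, Hölder's inequality and (10) give

$$\int\log_+\frac{\sqrt\ell}{|x-y|}\,\rho(y)\,dy\le C\ell^{1/3}\|\rho\|_{L^3(3I)}=o(\ell\log\ell).$$

Together with (14), this proves (11).

Finally, (7) gives $(w-U)_x=\mu_x+O(1)$ on $I$. So $w-U$ is constant on $I$ up to $o(\ell\log\ell)$. Also

$$\int_I\rho|w|\le C\int_I(1+\rho^3)=o(\ell^2\log\ell).$$

Combining these two facts with (11) gives (12). ∎

### Proof of the upper bound in Theorem 2(b)

Fix $p\in(1/2,1/\theta)$, and choose $L$ so that $pM$ equals the prescribed bound on the initial roughness. Take the periodic measure with mass $pM$ at $0$ and mass $(1-p)M$ at $L/2$. Let $\rho_0$ be its convolution with $G_{\sqrt L}$. Then $\omega(0)\le pM$.

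We have $\int\Phi(\rho_0)\le CM^2$. We also have $K\ge-C$ and $K(x)\ge\frac1\pi\log\frac L{2\pi|x|}$. Hence

$$E(0)\le-\frac\kappa{4\pi}M^2\log M+CM^2,\qquad\kappa=p^2+(1-p)^2>\frac12 .$$

Suppose the upper bound fails. Then, along a sequence $M\to\infty$, we have $\omega<\theta pM$ on intervals $[0,T]$ with $T\log M/M^3\to\infty$. By (9), $E\ge-CM^2\log M$. By (3), there is therefore a time $t\le T$ at which

$$\int_{\mathbb T}\mu_{xx}^2=o(M^{-1}\log^2M).$$

Apply Lemma 6 at that time with $\ell=M$. The interval $I$ consists of four periods, and $K*\rho=U+O(M)$ on it. By (10)–(12),

$$E(t)=-\frac{\bar m M}{4\pi}\log M+o(M^2\log M).$$

Since $E(t)\le E(0)$, we get $\bar m\ge(\kappa-o(1))M$. By (12), all but $o(M)$ of the mass lies at points where $m(x)>M/2$.

Any two such points are within distance $2M^{3/4}$ on $\mathbb T$, since the total mass is $M$. So an interval of length $4M^{3/4}$ has mass $M-o(M)$. This gives $\omega(t)\ge M-o(M)>\theta pM$, a contradiction. ∎

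### Proof of Theorem 3

Put $I_s=[s,s+4\omega/a]$ and

$$F(s)=\omega^{-3}\iint_{I_s\times I_s}|m(x)-m(y)|\,\rho(x)\rho(y).$$

Then $F\le C$, and by Fubini's theorem the mean of $F$ is at least $2D/a$. If $D\ge\delta$, then $F\ge\delta/a$ on a fraction at least $c\delta$ of the period.

For these $s$ and for $\omega\ge\ell_0$, we have

$$\int_{5I_s}\mu_{xx}^2\ge c\,\omega^{-1}\log^2\omega .$$

Otherwise Lemma 6, with $\ell=\omega$, would give $F\to0$ along a sequence of counterexamples. Averaging in $s$ proves the first assertion.

For the second, Theorem 2(a) gives $\omega\le C\lambda(T)$ on $[0,T]$. We have $E(0)\le CL$, and $s^{-2}\log^2s$ decreases for $s\ge e$. Hence, for large $T$,

$$-\frac{E(T)}L\ge c\,T\,\frac{\log^2T}{\lambda(T)^2}-C\ge c\,\lambda(T)\log T .$$

By (9), the left side is at most $C(2+\omega(T))\log T$. This gives the lower bound. ∎

## 5. Generic solutions form one bunch: proof of Theorem 1(b)

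The first lemma adapts a classical argument based on invariant cones and backward uniqueness (compare [16]).

**Lemma 7.** The set of data whose solutions converge to an unstable equilibrium is meagre in $X$. A random datum almost surely avoids it.

*Proof.* Let $\bar u$ be unstable. The operator $\mathcal A$ of Section 2 then has a nontrivial finite-dimensional negative spectral subspace, on which $\mathcal A\le-\nu<0$. Write $v=v_-+v_+$, where $v_-$ is the orthogonal projection onto this subspace. Put $\Gamma(v)=\|v_-\|^2-\|v_+\|^2$.

If $v$ solves (5) with $|\gamma-\Phi''(\bar\rho)|\le\eta$, then

$$\frac12\frac{d\Gamma}{dt}\ge\nu\|v_-\|^2+\langle\mathcal Av_+,v_+\rangle-\eta\big(\|\partial_x^2v_-\|^2+\|\partial_x^2v_+\|^2\big).$$

We have $\|\partial_x^2v_-\|\le C\|v_-\|$ and $\|\partial_x^2v_+\|^2\le\langle\mathcal Av_+,v_+\rangle+\|v_+\|^2$. So $\Gamma'\ge\nu\Gamma$ if $\eta$ is small.

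Recall that $X$ is bounded, and that the $L^2$ and $C^\infty$ topologies agree on $\mathcal K$. It follows that $\bar u$ has a closed neighborhood $N\subset X$ with this property: for each integer $n\ge1$, any two data $u_0,u_1$ in the compact set

$$B=\{u_0:S_tu_0\in N\text{ for all }t\ge n\}$$

satisfy

$$\Gamma(S_nu_1-S_nu_0)\le0. \tag{15}$$

The interiors of countably many such $N$ cover the unstable equilibria. It therefore suffices to treat one set $B$.

Let $u_0\in B\cap X_+$. Consider the linearized equation, namely (5) with $\gamma=\Phi''(\rho)$, and write it as $v_t=-\mathcal A(t)v$. We claim that the map $v(0)\mapsto v(n)$ has dense range in mean-zero $L^2$.

Its adjoint is the solution map of the same equation with $\gamma(n-t)$ in place of $\gamma(t)$. For either equation, put $q=\langle(\mathcal A(t)+2)v,v\rangle/\|v\|^2$. Cauchy–Schwarz and the boundedness of $\gamma_t$ give $q'\le Cq$, while $(\log\|v\|)'=2-q$. So a nonzero solution never vanishes. The adjoint is thus injective, which proves the claim.

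Choose a mean-zero trigonometric polynomial $z$ with rational coefficients such that $v(0)=z$ gives $\Gamma(v(n))>0$. The quotients

$$v^s=\frac{S_t(u_0+sz)-S_tu_0}{s}$$

solve (5) with coefficients $\gamma^s$. By (6) and Step 2 of Section 2, $\gamma^s\to\gamma$ uniformly on $[0,n]\times\mathbb T$ as $s\to0$. The energy estimate

$$\frac12\frac d{dt}\|v^s-v\|^2\le\|v^s-v\|^2+\|\gamma^s-\gamma\|_\infty^2\|v_{xx}\|^2$$

shows that $v^s(n)\to v(n)$. By (15),

$$u_0+sz\notin B\qquad\text{for all small }s\ne0. \tag{16}$$

Since $X_+$ is dense, $B$ has empty interior.

For fixed $z$, the points of $B$ satisfying (16) form a Borel set. This set meets each line parallel to $z$ in a countable set. Condition on the Fourier coefficients that do not occur in $z$; Fubini's theorem then shows that the set has probability zero. There are only countably many $z$. ∎

The next proof uses Courant's nodal argument for the harmonic extension, as in [11]. It then centers the level sets, an idea from continuous Steiner symmetrization [12]. For global minimizers, symmetry follows from rearrangement [9, 15]. Here we have only (4).

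**Lemma 8.** Every nonconstant stable equilibrium is a single bunch. With $V=\rho/(1+\rho^2)$, it satisfies

$$\int V\phi^2\le\int\phi\Lambda\phi\qquad\text{whenever }\int V\phi=0. \tag{17}$$

*Proof.* Put $\sigma=V\phi$. By Cauchy–Schwarz and (4),

$$\Big(\int V\phi^2\Big)^2=\Big(\int\sigma\phi\Big)^2\le\int\sigma K*\sigma\int\phi\Lambda\phi\le\int V\phi^2\int\phi\Lambda\phi .$$

This is (17).

*Unimodality.* At an equilibrium $\Lambda w=\rho-a$, so $\Lambda w_x=Vw_x$. Let $F$ be the harmonic extension of $w_x$ to the disc of circumference $L$. Its outward normal derivative is $VF$.

Suppose $w_x$ has alternating signs at four cyclically ordered points. By the Jordan curve theorem, $\{F\ne0\}$ has at least three components $\Omega_1,\Omega_2,\Omega_3$. Choose a nonzero combination $\phi$ of $F1_{\Omega_1}$ and $F1_{\Omega_2}$ with $\int_{\mathbb T}V\phi=0$. Green's formula, (17) and Dirichlet's principle give

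$$\int|\nabla\phi|^2=\int_{\mathbb T}V\phi^2\le\int_{\mathbb T}\phi\Lambda\phi\le\int|\nabla\phi|^2 .$$

So $\phi$ is harmonic. It vanishes on $\Omega_3$, hence everywhere, a contradiction. Thus $\rho$ is nondecreasing on one arc and nonincreasing on the complementary arc.

*Symmetry.* Cut the circle at a minimum of $\rho$. For $\min\rho<s<\max\rho$, the sets $\{\rho>s\}$ are nested intervals, with centers $c_s$ and radii $r_s\in(0,L/2)$. In particular, $|c_s-c_{s'}|<L/2$.

Let $k_r=K*1_{(-r,r)}$. The identity

$$\sin^2\frac{\pi(x+r)}L-\sin^2\frac{\pi(x-r)}L=\sin\frac{2\pi x}L\,\sin\frac{2\pi r}L$$

shows that the even function $k_r$ is strictly decreasing on $[0,L/2]$. The same identity then shows that

$$\Delta(s,s')=k_{r_{s'}}(c_s-c_{s'}+r_s)-k_{r_{s'}}(c_s-c_{s'}-r_s)$$

has the sign of $c_{s'}-c_s$. Moreover, $\Delta$ is antisymmetric, because it is the derivative at $c_s-c_{s'}$ of the even function $K*1_{(-r_s,r_s)}*1_{(-r_{s'},r_{s'})}$.

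The equilibrium equation reads

$$w(x)=\text{const}+\int k_{r_{s'}}(x-c_{s'})\,ds'. \tag{18}$$

Since $w(c_s+r_s)=w(c_s-r_s)$, we get $\int\Delta(s,s')\,ds'=0$ for every $s$. By antisymmetry,

$$\iint(c_s-c_{s'})\Delta(s,s')\,ds\,ds'=0.$$

The integrand is negative unless $c_s=c_{s'}$, so $c_s$ is constant almost everywhere. By (18), $\rho$ is a single bunch. ∎

For $L>L_c$ the flat state is unstable, so Lemmas 7 and 8 prove the first assertion of Theorem 1(b).

For $L<L_c$, apply (5) to the difference between $u$ and the zero solution. If $t\ge1$ and $\|u\|$ is small, then $\gamma$ is uniformly close to $\Phi''(a)>L/2\pi$. So $\|u\|$ decays exponentially. ∎

## 6. Uniqueness of the bunch: proof of Theorem 1(c)

Consider stable equilibria with $L\to\infty$, centered at $0$. By Lemma 8 they are single bunches. Rescale by

$$R(y)=M^{-1/2}\rho(M^{1/2}y),\qquad W(y)=M^{-1}w(M^{1/2}y).$$

The new period $L/\sqrt M$ tends to infinity. The mass of $R$ is one, and $W'=-HR$.

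Let $g=(\Phi')^{-1}$. Then $R=g_M(W)$, where $g_M(s)=M^{-1/2}g(Ms)$. Since $g'=g/(1+g^2)$ and $g(s)\le e^s$,

$$0<g_M'(s)\le\min\{C|s|^{-1/2},\,M^{1/2}e^{Ms}\}. \tag{19}$$

Also $g_M(s)\to\sqrt{2s_+}$ locally uniformly, and the derivatives converge locally uniformly away from $s=0$.

### Step 1: compactness

For $r\le L/8$, apply (17) to $\phi_0(x/r)$. Here $\phi_0$ is a fixed smooth odd function supported in $[-3,3]$ and equal to $1$ on $[1,2]$. This gives $\int_r^{2r}V\le C$. Monotonicity gives $\rho(x)\le M/(2x)$, and therefore

$$\int_r^{2r}\rho\le C(1+M^2/r^2).$$

Sum over dyadic $r$, and use monotonicity on $[L/4,L/2]$. For $N\ge1$ we obtain, on one period,

$$\int_{|y|>N}R\le\frac C{N^2}+\frac{C\log L}M. \tag{20}$$

By (10) with $\ell=M$ and $\mu_x=0$, we have $\int R^3\le C$. The norm of $H$ on $L^p$ does not depend on the period, so $W'$ is bounded in $L^3$. By (19), $g_M$ is uniformly $\frac12$-Hölder, so $R$ is uniformly $\frac13$-Hölder. Its mass is one, so it is bounded. By (20), $R(0)$ is bounded below, and hence $W(0)$ is bounded.

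Along a subsequence, $R$ therefore converges uniformly and in $L^1$. The Hölder bound and the mass bound show that $HR$ converges locally uniformly to the Hilbert transform on $\mathbb R$ of the limit. Thus $W$ converges in $C^1_{\rm loc}$.

In Steps 2 and 3, we write $R,W$ for such a limit. Then $R$ is even, Hölder continuous and nonincreasing on $(0,\infty)$, and

$$R=\sqrt{2W_+},\qquad W'=-HR,\qquad\int_{\mathbb R}R=1. \tag{21}$$

### Step 2: the limit is unique

Uniqueness for whole-space problems of this kind is known [13, 14]. We give a short proof using monotone transport and an integral identity, as in [13]. The identity is needed again in Step 3.

For $y>0$,

$$HR(y)=\frac1\pi\int_0^\infty\frac{R(y-z)-R(y+z)}z\,dz>0 .$$

Restricting the integral to $z\le2y$ gives $HR(y)\ge1/(4\pi y)$ for large $y$. So $W$ decreases to $-\infty$ and has a simple zero $b>0$. Hence $R$ has support $[-b,b]$, and is comparable there to $(b-|y|)^{1/2}$.

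Integrate $(R^3/3)'=-RHR$ from $-b$ to $p$, and use the antisymmetry of $H$:

$$\frac{R(p)^3}3=\frac1\pi\iint_{x<p<y}\frac{R(x)R(y)}{y-x}\,dx\,dy. \tag{22}$$

Let $\tilde R$ be another limit. Let $Y$ be the increasing bijection between the supports with $\tilde R(Y)Y'=R$. The square-root behavior at the endpoints gives $k:=\inf Y'>0$. Apply (22) to $\tilde R$ and change variables:

$$\frac{R(p)^3}{3Y'(p)^3}=\frac1\pi\iint_{x<p<y}\frac{R(x)R(y)}{Y(y)-Y(x)}\le\frac{R(p)^3}{3k}.$$

Thus $k^3\ge k$, so $Y'\ge1$. Exchanging the two profiles gives $Y'\le1$. Since $Y$ is odd, it is the identity. We denote the unique limit by $R_*,W_*$.

### Step 3: the limit is nondegenerate

Let $\phi$ be continuous and even. Put $\sigma=\phi/R$ on $(-b,b)$, and $\sigma=0$ elsewhere. We claim that

$$\phi'=-H\sigma\ \text{ and }\ \int\sigma=0\qquad\Longrightarrow\qquad\sigma=0. \tag{23}$$

Let $\psi(y)=\int_{-b}^y\sigma$. This function is odd and supported in $[-b,b]$. The functions $R,\psi,\phi,W'$ all belong to $W^{1,3/2}_{\rm loc}$.

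On $(-b,b)$, put $\xi=\psi/R$. Since $W'=RR'$ there,

$$R^3\xi'=R\phi-W'\psi,\qquad(R^3\xi')'=R\phi'-W''\psi=\psi\Lambda R-R\Lambda\psi .$$

In particular, $R^3\xi'$ is absolutely continuous and vanishes at $\pm b$. Test the second identity with a Lipschitz function $\zeta$, and use

$$\int f_1\Lambda f_2=\frac1{2\pi}\iint\frac{(f_1(x)-f_1(y))(f_2(x)-f_2(y))}{(x-y)^2}.$$

The result is

$$\int R^3\xi'\zeta'=\frac1\pi\iint_{x<y}\frac{(\xi(y)-\xi(x))(\zeta(y)-\zeta(x))}{(y-x)^2}R(x)R(y).$$

Take $\zeta'=\operatorname{sgn}\xi'$. By Fubini's theorem and (22),

$$\int R^3|\xi'|\le\frac1\pi\iint_{x<y}\frac{R(x)R(y)}{y-x}\int_x^y|\xi'|=\frac13\int R^3|\xi'|<\infty .$$

So $\xi$ is constant. Being odd, it vanishes, and (23) follows.

### Step 4: uniqueness for large $L$

Suppose that along a sequence $L\to\infty$ there are two distinct centered stable equilibria, with rescalings $R_1,W_1$ and $R_2,W_2$. Both converge to $R_*,W_*$. Put

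$$\phi=\frac{W_1-W_2}N,\qquad\sigma=\frac{R_1-R_2}N,$$

where $N>0$ is chosen so that $\|\sigma\|_{L^{3/2}}+|\phi(0)|=1$. Then $\int\sigma=0$, and $\phi'=-H\sigma$ is bounded in $L^{3/2}$. Hence $|\phi(y)|\le1+C|y|^{1/3}$, and a subsequence of $\phi$ converges locally uniformly to some $\phi_*$.

We have $\sigma=Q\phi$, where

$$Q=\int_0^1g_M'(W^s)\,ds,\qquad W^s=sW_1+(1-s)W_2 .$$

The $C^1_{\rm loc}$ convergence and monotonicity give the following bounds on one period, uniformly in $s$:

- $W^s\ge c$ for $|y|\le b/2$;
- $|(W^s)'|\ge c$ for $b/2\le|y|\le b+1$;
- $W^s\le-c$ for $|y|\ge b+1$.

By (19), $Q$ is bounded in $L^{7/4}(-b-1,b+1)$ and is exponentially small outside this interval. It converges almost everywhere to $1_{(-b,b)}/R_*$. Therefore

$$\sigma\to\sigma_*=1_{(-b,b)}\,\phi_*/R_*\qquad\text{in }L^1\cap L^{3/2}.$$

In the limit, $\phi_*'=-H\sigma_*$, $\int\sigma_*=0$, and $\|\sigma_*\|_{L^{3/2}}+|\phi_*(0)|=1$. But (23) gives $\sigma_*=0$, and hence $\phi_*(0)=0$. This is a contradiction.

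So for $L\ge L_0(a)$ there is at most one stable equilibrium up to translation. By Theorem 1(a) and (3), an equilibrium of least energy minimizes $E$. It is therefore stable, and it is $\rho_L$. Steps 1 and 2 give the convergence of its rescaling to $R_*$.

Finally, let $E_2$ be the second smallest of the finitely many critical values of $E$. A solution converges to a translate of $\rho_L$ exactly when $E(S_tu_0)<E_2$ for some $t\ge1$. This condition is open in $u_0$, and by Lemma 7 it holds on a dense set. ∎
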